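\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NSW}{\mathrm{NSW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Halve}{\textsc{Halve}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\tb}{\overline{\theta}}

\title{\bfseries Constant-Factor Approximation for Weighted Nash Social Welfare with Subadditive Valuations and Polynomial Communication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the allocation of indivisible goods among $n$ agents with arbitrary weights, where the objective is the weighted Nash social welfare ($\NSW$). Constant-factor approximations are known when the weights are equal and the valuations are subadditive, and when the weights are arbitrary and the valuations are submodular. The common generalization is out of reach for the standard oracles. Already for XOS valuations, a ratio of $n^{1/2-\varepsilon}$ takes exponentially many value, demand, and XOS queries.

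We show that this barrier comes from the oracles. We give a deterministic protocol that approximates weighted $\NSW$ within an absolute constant, for all weights and all subadditive valuations, using polynomially many bits of communication. The ratio is optimal up to the value of the constant, and it separates demand queries from general communication by a polynomial factor. The protocol builds on the benchmark-and-cap method of Barman, Krishna, Kulkarni, and Narang. The main new ingredient is a relaxation that prices a bundle by the loss its removal causes in a matching market. The agents' local computation is not polynomially bounded.
\end{abstract}

\section{Introduction}
A basic question in fair division is how to trade the total value of an allocation against its distribution among the agents. Nash social welfare answers it by taking the geometric mean of the agents' values. In many applications the agents have different entitlements: they may be firms with different stakes, or groups of different sizes. The corresponding objective is the \emph{weighted} Nash social welfare $\prod_i v_i(A_i)^{w_i}$, where the weights $w_i$ are positive and sum to one. It originates in asymmetric bargaining \cite{Kalai}.

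We address this objective for indivisible goods and subadditive valuations. These form the largest class in the complement-free hierarchy of additive, submodular, XOS, and subadditive functions.

\paragraph{Computational results for weighted $\NSW$.}
For equal weights, Barman, Krishna, Kulkarni, and Narang \cite{BKKN} obtained the first sublinear ratio for XOS valuations. Dobzinski, Li, Rubinstein, and Vondr\'ak \cite{DLRV} then obtained a constant for subadditive valuations, using demand queries.

For arbitrary weights, Feng and Li \cite{FL} gave an $(e^{1/e}+\varepsilon)$-approximation for additive valuations. Feng, Hu, Li, and Zhang \cite{FHLZ} gave a constant for submodular valuations, which was improved in \cite{BFHLZ}. For subadditive valuations, value queries give an $O(n)$-approximation \cite{BBKS}.

The work closest to ours is by Chen, Feng, Hu, Li, and Zhang \cite{CFHLZ}, who study weighted $\NSW$ and the Santa Claus problem for subadditive valuations with oracle access. With the standard oracles a constant ratio is impossible: $n^{1/2-\varepsilon}$ requires exponentially many queries (Section~\ref{sec:lb}).

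\paragraph{Significance of the communication model.}
A query lower bound can mean that the agents cannot convey enough information, or merely that they are being asked the wrong questions. Communication complexity distinguishes the two, since it allows arbitrary questions and counts only bits \cite{NS06}. For social welfare and for equal-weight $\NSW$ with subadditive valuations the distinction is minor, because demand queries already achieve a constant \cite{Feige09,DLRV}. For weighted $\NSW$ it leaves a basic question: does polynomial communication suffice for a constant ratio? To our knowledge this was open even for XOS valuations.

\subsection{Our Results and Techniques}
We answer the question affirmatively.

\medskip\noindent
{\bf Main Result:} For arbitrary weights and subadditive valuations, a deterministic protocol with polynomial communication finds an $O(1)$-approximation to the weighted Nash social welfare.
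\medskip

A ratio below $e/(e-1)$ needs exponential communication, even for equal weights and XOS valuations \cite{BKKN}. Hence the best ratio achievable with polynomial communication is $\Theta(1)$. Our constant is $5\cdot 10^6$, and we have not optimized it. The result bounds communication only: the protocol does not run in polynomial time.

Our starting point is the method of \cite{BKKN}. That work gives each agent a \emph{benchmark} and caps her valuation at a multiple of it. A price-based welfare computation under the capped valuations then serves a constant fraction of the agents. High-valued goods are set aside at the start and matched at the end.

With unequal weights, setting goods aside is too costly. The goods kept for many light agents may be exactly the bundle that one heavy agent needs. We therefore move the matching inside the price computation, in three steps.
\begin{itemize}
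\item A benchmark plays two roles. It caps the value that the agent bids for, and it is her outside option in the matching.
\item The price of a bundle is the loss in a market that contains both the bids and the matching. Such prices are not additive over goods, so demand queries cannot express them. There are only exponentially many markets, however, and multiplicative weights handles all of them in polynomially many rounds.
\item A fixed-point argument makes benchmarks and bids consistent. Each agent then wins half of her benchmark with constant probability. We bootstrap this to a guarantee in geometric mean by merging independent markets.
\end{itemize}

\subsection{Additional Related Work}
Several of our tools have antecedents. Bidding an independent sample of the competing prices is due to Feldman, Fu, Gravin, and Lucier \cite{FFGL}, and Correa and Cristi \cite{CC} combined this idea with a fixed point. Splitting bundles, and giving geometrically shrinking shares to successive rounds, follow \cite{DLRV}. Securing one good from an agent's most valuable fractional goods follows \cite{ST,FL}. Our halving step is a form of dependent rounding \cite{GKPS}; Feige \cite{Feige25} gives a deterministic halving for subadditive valuations. Nisan and Segal \cite{NS05} separated demand queries from communication for a specially constructed class of valuations.

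\section{Notation and Preliminaries}\label{sec:prelim}
There are $n$ agents and $m$ goods. Agent $i$ has a public weight $w_i>0$, with $\sum_i w_i=1$. She has a private valuation $v_i:2^{[m]}\to\{0,1,\dots,V\}$, where $V\ge2$ is public. Each $v_i$ is monotone, has $v_i(\emptyset)=0$, and is subadditive: $v_i(A\cup B)\le v_i(A)+v_i(B)$. We write $v_i(g)$ for $v_i(\{g\})$. If $v_i(A)>0$, let $g_i(A)$ be the good of $A$ with the largest singleton value, with ties broken by index. Then $v_i(g_i(A))\geq 1$.

The agents write messages on a shared blackboard, and the cost of a protocol is the number of bits written. An object is \emph{public} if it is determined by the weights and the blackboard. Whenever we choose a public object, we do so by a rule fixed in advance.

Let $(N_1,\dots,N_n)$ maximize $\NSW(A)=\prod_i v_i(A_i)^{w_i}$. If the maximum is zero, any output is optimal. So we assume it is positive and write $\OPT\in[0,\ln V]$ for its logarithm. To avoid infinite values, put $\Lambda=\ln V+16$ and
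\[
\psi_i(x)=w_i\ln x\quad(x\ge1),\qquad \psi_i(0)=-\Lambda .
\]

We use the following standard results.
\begin{itemize}
\item[\textbf{F1}] In an edge-weighted bipartite graph, the maximum weight of a matching that uses only a subset $X$ of one side is a monotone submodular function of $X$ \cite{Shapley,LLN}.
\item[\textbf{F2}] Suppose $N$ experts incur losses in $[-\rho,\rho]$ for $T$ rounds. The multiplicative weights rule deterministically computes a distribution over the experts from the past losses. Its average expected loss exceeds the average loss of any expert by at most $\rho\sqrt{2\ln N/T}$ \cite[Theorem 2.2]{CBL}.
\item[\textbf{F3}] A correspondence from a nonempty compact convex subset of $\mathbb{R}^d$ to itself, with nonempty convex values and a closed graph, has a fixed point \cite{Kakutani}.
\end{itemize}

\paragraph{Markets.}
Let $\Theta=\{0\}\cup\{2^\ell:\ell\in\mathbb{Z}_{\ge0},\ 2^\ell\le 2V\}$ and $\delta_i=w_i/(4m)$. A \emph{market} $\xi$ specifies, for each agent $i$, a \emph{benchmark} $\theta_i\in\Theta$ and a \emph{bid vector} $b_i\in\{0,\delta_i,\dots,49m\delta_i\}^m$. The set $\cM$ of markets satisfies $\ln|\cM|=O(nm\log (2m)+n\log\Lambda)$.

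A market sells two copies of each good. Write $C=[m]\times\{1,2\}$. For $S\subseteq[m]$, write $S'=S\times\{2\}$ and $S''=S\times\{1,2\}$. There are two kinds of buyers, and each buyer holds at most one copy.
\begin{itemize}
\item Each agent $i$ has two \emph{seats}. A seat that holds a copy of good $g$ has weight $\psi_i(v_i(g))$. An empty seat has weight $\psi_i(\theta_i)$.
\item For each $b_{ig}>0$ there is a \emph{bidder} $(i,g)$, who may hold only a copy of $g$. Its weight is $b_{ig}$ if it does, and $0$ otherwise.
\end{itemize}
Let $H_\xi(X)$ be the maximum total weight of an assignment of copies in $X\subseteq C$ to distinct buyers. Let $H^{-i}_\xi$ be the same function after deleting the bidders, but not the seats, of agent $i$. Up to an additive constant, both functions have the form in \textbf{F1}, so they are monotone and submodular. Both are unchanged when the two copies of a good are swapped.

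For each $\xi$, fix an optimal assignment of $C$, and let $W_i(\xi)$ be the set of goods held by the bidders of $i$. Finally, define
\[
h_\xi=\tfrac12H_\xi(C),\qquad \Delta_\xi(S)=\tfrac12\big(H_\xi(C)-H_\xi(C\setminus S'')\big).
\]
All these objects are public once the singleton values are known.

\section{Algorithm and Technical Overview}
\begin{algorithm}[h]
\caption{Protocol for weighted $\NSW$ under subadditive valuations}\label{alg}
\begin{algorithmic}[1]
\STATE Every agent announces her singleton values. If some agent has only zeros, return any allocation.
\FOR{$t=1$ to $T$}
\STATE Let $\lambda^t$ be the multiplicative weights distribution over $\cM$.
\STATE Each agent $i$ announces a bundle $A_i^t$ that maximizes $\E_{\xi\sim\lambda^t}U_i(\xi,\cdot)$, and its value.
\ENDFOR \quad\COMMENT{Section~\ref{sec:one}}
\STATE Each agent cuts her announced bundles into packages and announces them. \COMMENT{Section~\ref{sec:two}}
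\STATE Compute a self-consistent distribution $\cD$ over markets. \COMMENT{Section~\ref{sec:three}}
\STATE Compute the reserve layout $F$. \COMMENT{Lemma~\ref{lem:reserve}}
\STATE Let $Q$ be the random allocation obtained by merging $F$ with $m$ samples from $\cD$. \COMMENT{Section~\ref{sec:merge}}
\RETURN an outcome of $Q$, chosen by conditional expectations. \COMMENT{Section~\ref{sec:proof}}
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg} has four phases.

\paragraph{Phase I.} Each agent announces polynomially many bundles. On average, these bundles can stand in for the optimal allocation in \emph{every} market. This lets us choose the relevant markets later.

\paragraph{Phase II.} For each possible benchmark, the agents cut their bundles into pieces that just reach that value. An agent will only ever bid for $32$ pieces, which is how her valuation is capped.

\paragraph{Phase III.} We find a random market in which each agent's benchmark is roughly the highest one she can afford with a budget proportional to $w_i$. Since higher benchmarks are unaffordable, the seats have nearly optimal weight. Since her own benchmark is affordable, an agent often wins goods that justify it.

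\paragraph{Phase IV.} We merge independent markets so that an agent who first succeeds in the $t$th market loses a factor $4^{t+2}$. One light agent with value zero would ruin the objective, so we also secure a reserve good for each agent with a positive benchmark.

\begin{theorem}[Main Result]\label{thm:main}
For all weights and all subadditive valuations with values in $\{0,\dots,V\}$, Algorithm~\ref{alg} is a deterministic protocol that uses $\mathrm{poly}(n,m,\log V)$ bits. It returns an allocation whose weighted Nash social welfare is at least $1/(5\cdot10^6)$ times the optimum.
\end{theorem}

The next statement makes the separation from query algorithms self-contained. We claim no priority for it, and refer to \cite{CFHLZ} for the oracle model.

\begin{theorem}\label{thm:lb}
Fix $\varepsilon\in(0,1/2)$. An algorithm that finds an $n^{1/2-\varepsilon}$-approximation for weighted $\NSW$ with XOS valuations, with probability at least $1/2$, needs $2^{\Omega(n^\varepsilon)}$ value, demand, and XOS queries. This holds on instances with $m,V=O(n)$.
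\end{theorem}

\section{Phases of Algorithm~\ref{alg}}
\subsection{Phase I: Collecting Bundles for All Markets}\label{sec:one}
For a bundle $A$ with $v_i(A)>0$, put $g=g_i(A)$ and define
\[
U_i(\xi,A)=w_i\ln\frac{v_i(A)}{\max\{\theta_i,v_i(g)\}}-\Delta_\xi(A\setminus\{g\}).
\]
The first term is what $A$ gains over a seat. The second is the cost of removing the rest of $A$ from the market. For such bundles $A_1,\dots,A_n$, not necessarily disjoint, let
\[
L(\xi,A)=h_\xi+\sum_i U_i(\xi,A_i).
\]

\begin{lemma}\label{lem:valid}
Every market $\xi$ satisfies $L(\xi,N)\ge\OPT$.
\end{lemma}
\begin{proof}
Let $g_i=g_i(N_i)$, $S_i=N_i\setminus\{g_i\}$, and $R=\bigcup_iS_i$. The sets $S_i$ are disjoint, so submodularity gives $\sum_i\Delta_\xi(S_i)\le\Delta_\xi(R)$. In $C\setminus R''$, the two seats of each agent $i$ can either take the two copies of $g_i$ or stay empty. Hence
\[
\Delta_\xi(R)\le h_\xi-\sum_iw_i\ln\max\{\theta_i,v_i(g_i)\}.
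\]
Substituting into the definition of $L$ proves the claim.
\end{proof}

We have $|H_\xi(X)|\le 2n\Lambda+13m$, and so $|L|\le\rho:=(n+1)(2n\Lambda+13m)$. Set $T=\lceil512\rho^2\ln|\cM|\rceil$. We run multiplicative weights with the markets as experts. In round $t$, agent $i$ announces a maximizer $A_i^t$ of $\E_{\xi\sim\lambda^t}U_i(\xi,\cdot)$ among bundles of positive value, together with $v_i(A_i^t)$. Market $\xi$ then incurs the loss $L(\xi,A^t)$, which is public.

\begin{lemma}\label{lem:mw}
Every market $\xi$ satisfies $\frac1T\sum_{t=1}^TL(\xi,A^t)\ge\OPT-\frac1{16}$.
\end{lemma}
\begin{proof}
Agent $i$ could have announced $N_i$. By Lemma~\ref{lem:valid}, $\E_{\xi\sim\lambda^t}L(\xi,A^t)\ge\OPT$ in each round. Now apply \textbf{F2}.
\end{proof}

\subsection{Phase II: Capping Bundles at the Benchmarks}\label{sec:two}
Agent $i$ does the following for each of her announced bundles $A$ and each $\tau\in\Theta\setminus\{0\}$. She scans $A\setminus\{g_i(A)\}$ in index order and closes a \emph{piece} as soon as the goods scanned since the previous piece have value at least $\tau$. She groups the pieces into disjoint blocks of $32$ and discards the remainder.

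Each block is a \emph{package of level $\tau$}. We identify it with the union of its pieces, but remember its level and its pieces. The agent announces all her packages. She also has an \emph{empty package} of level $0$.

\begin{lemma}\label{lem:pack}
Suppose $v_i(g_i(A))\le\mu$ and $\tau\le2\mu$. If $A$ yields $k$ packages of level $\tau$, then $v_i(A)\le96\mu(k+1)$.
\end{lemma}
\begin{proof}
There are at most $32k+31$ pieces. By subadditivity, each has value at most $\tau+\mu\le3\mu$. The goods in no piece, including $g_i(A)$, also have value at most $\tau+\mu$. Apply subadditivity to these at most $32(k+1)$ sets.
\end{proof}

\subsection{Phase III: Self-Consistent Benchmarks and Bids}\label{sec:three}
For $g\in S\subseteq[m]$, define the \emph{threshold}
\[
q^i_g(\xi,S)=H^{-i}_\xi\big(C\setminus(S\setminus\{g\})'\big)-H^{-i}_\xi(C\setminus S')\ \ge 0 .
\]
It does not depend on $b_i$. The next lemma, proved in Appendix~\ref{app:thr}, is the reason for having two copies. The thresholds guarantee winning good by good, and yet their sum is controlled by $\Delta_\xi$.

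\begin{lemma}\label{lem:thr}
For every market $\xi$, agent $i$, and set $S$:
\begin{itemize}
\item[(a)] If $g\in P\subseteq S$, then $q_g^i(\xi,P)\le q_g^i(\xi,S)$.
\item[(b)] If $b_i$ vanishes outside $S$, and $g\in S$ has $b_{ig}>q^i_g(\xi,S)$, then $g\in W_i(\xi)$.
\item[(c)] $\sum_{g\in S}q_g^i(\xi,S)\le2\Delta_\xi(S)+\|b_i\|_1$.
\end{itemize}
\end{lemma}

Let $\cD$ be a distribution over markets under which the $2n$ coordinates $\theta_1,\dots,\theta_n,b_1,\dots,b_n$ are independent. The \emph{price} of a package $P$ of agent $i$ is
\[
\pi_i(P)=\E_{\xi\sim\cD}\sum_{g\in P}q_g^i(\xi,P).
\]
The \emph{imitation bid} for $P$ is generated as follows. Draw a fresh market $\tilde\xi\sim\cD$. If $\sum_{g\in P}q_g^i(\tilde\xi,P)>12w_i$, bid zero on everything. Otherwise, bid on each $g\in P$ the least multiple of $\delta_i$ that strictly exceeds $q_g^i(\tilde\xi,P)$, and bid zero elsewhere. This is a legal bid vector, since $12w_i+\delta_i\le49m\delta_i$.

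Admissibility for agent $i$ is defined in terms of her own packages.
\begin{itemize}
\item A benchmark $\theta\in\Theta$ is \emph{admissible} if some package of level at least $\theta$ has price at most $w_i/4$, and every package of level above $\theta$ has price at least $w_i/4$.
\item A package is \emph{admissible} if its price is at most $w_i/2$, and every package of higher level has price at least $w_i/2$.
\end{itemize}
We call $\cD$ \emph{self-consistent} if, for every $i$, the benchmark $\theta_i$ is always admissible and the law of $b_i$ is a mixture of imitation bids for admissible packages.

\begin{lemma}\label{lem:fix}
A self-consistent distribution exists.
\end{lemma}
\begin{proof}
The product distributions form a product of $2n$ finite-dimensional simplices. Map $\cD$ to the set of product distributions that meet the two requirements, where prices and imitation bids are computed from $\cD$. This set is convex, as a set of tuples of marginals.

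The set is nonempty. The highest level of a package with price at most $w_i/4$ is an admissible benchmark. A highest-level package among those with price at most $w_i/2$ is admissible. Both exist because the empty package has price $0$.

Prices and the laws of imitation bids are continuous in $\cD$. There are finitely many benchmarks and packages, and the admissibility of each is a closed condition on $\cD$. So the graph is closed, and \textbf{F3} applies.
\end{proof}

From now on $\cD$ is a fixed self-consistent distribution. It is public. Let $\tb_i\le V$ be the highest level of a package of $i$ with price at most $w_i/4$. The definitions give two properties.
\begin{itemize}
\item[\textbf{P1}] Always $\theta_i\le\tb_i$, and every admissible package of $i$ has level at least $\tb_i$.
\item[\textbf{P2}] $\E\|b_i\|_1\le w_i/2+m\delta_i=3w_i/4$.
\end{itemize}

\subsection{Phase IV: Halving}\label{sec:four}
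A \emph{layout} is a bipartite multigraph. It has a node for each good, a \emph{seat node} and a \emph{reserve node} for each agent, and some leaves. Every edge belongs to one agent and is of one of three kinds.
\begin{itemize}
\item A \emph{seat edge} of $i$ joins her seat node either to a good $g$ or to a leaf. Its weight is $\psi_i(v_i(g))$ in the first case and $\psi_i(\tb_i)$ in the second.
\item A \emph{reserve edge} joins her reserve node to a good.
\item A \emph{loose edge} joins a good to a leaf.
\end{itemize}
For $r\in\{1,2\}$, a layout is \emph{$r$-fold} if goods have degree at most $r$, seat nodes have degree exactly $r$, and reserve nodes have degree at most $2$. Its value $\val$ is the total weight of its seat edges divided by $r$.

The optimal assignment of a market $\xi$ gives a $2$-fold layout $G_\xi$ without reserve edges. Its seat edges record the seats, and its loose edges record the sets $W_i(\xi)$. If at most one of two $1$-fold layouts $G_1,G_2$ has reserve edges, their edge-disjoint union $G_1+G_2$ is $2$-fold. Its value is the average of their values.

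A $2$-fold layout consists of paths and even cycles. The operation $\Halve$ colors the edges of each component alternately with two colors. It then keeps one color in each component, chosen by an independent fair coin. The following lemma is proved in Appendix~\ref{app:halve}.

\begin{lemma}\label{lem:halve}
Let $G$ be a $2$-fold layout.
\begin{itemize}
\item[(a)] $\Halve(G)$ is $1$-fold, its expected value is $\val(G)$, and each node of degree $2$ keeps exactly one edge.
\item[(b)] Let $\nu>0$. Let $B$ be a set of loose edges of agent $i$ on distinct goods, each of singleton value at most $\nu$. Identify these edges with their goods, and let $\widehat B\subseteq B$ be the ones that are kept. Then
\[
\E\ln\frac{v_i(B)+2\nu}{v_i(\widehat B)+2\nu}\le\ln4 .
\]
\end{itemize}
\end{lemma}

\section{Constant-Factor Approximation for Weighted Nash Social Welfare}
We first show that the seats have nearly optimal weight if empty seats are credited with the benchmarks. We then show that the agents can actually be given their benchmarks, up to a constant in geometric mean.

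\subsection{The Value of the Seats}
Put $\kappa=\E_{\xi\sim\cD}\val(G_\xi)$.

\begin{lemma}\label{lem:seats}
$\kappa\ge\OPT-\ln768+\frac1{16}$.
\end{lemma}
\begin{proof}
Fix an agent $i$ and one of her announced bundles $A$. Let $g=g_i(A)$ and $S=A\setminus\{g\}$. Let $\theta$ be the smallest value that $\theta_i$ takes under $\cD$, and put $\mu=\max\{\theta,v_i(g)\}\geq 1$. Let $\tau$ be the least element of $\Theta$ above $\theta$. It exists because $\theta\le V$, and it satisfies $\tau\le2\mu$.

Suppose that $A$ yields $k$ packages of level $\tau$. They are disjoint subsets of $S$. Each has price at least $w_i/4$, because $\theta$ is admissible. Parts (a) and (c) of Lemma~\ref{lem:thr}, together with \textbf{P2}, give
\[
\frac{kw_i}{4}\le\E\sum_{j\in S}q_j^i(\xi,S)\le2\,\E\Delta_\xi(S)+\frac{3w_i}{4}.
\]
Thus $\E\Delta_\xi(S)\ge(k-3)w_i/8$. By Lemma~\ref{lem:pack} and the inequality $\ln x-x/8\le\ln8-1$,
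\[
\E\, U_i(\xi,A)\le w_i\Big(\ln\big(96(k+1)\big)-\frac{k+1}{8}+\frac12\Big)\le w_i\Big(\ln768-\frac12\Big).
\]

Now take the expectation of Lemma~\ref{lem:mw} over $\xi\sim\cD$. Since $\sum_iw_i=1$, we obtain
\[
\E h_\xi\ge\OPT-\ln768+\tfrac12-\tfrac1{16}.
\]
By \textbf{P1}, $\val(G_\xi)\ge h_\xi-\frac12\sum_i\|b_i\|_1$. By \textbf{P2}, the subtracted term has expectation at most $3/8$. The lemma follows.
\end{proof}

\subsection{Meeting the Benchmarks}
Call agent $i$ \emph{active} if $\tb_i>0$. Write $x_{ig}=\Pr_{\xi\sim\cD}\{g\in W_i(\xi)\}$.

\begin{lemma}\label{lem:win}
For every active agent $i$ there is a public number $\nu_i\ge1$ with the following properties.
\begin{itemize}
\item[(a)] $\sum_{g:\,v_i(g)\ge\nu_i}x_{ig}\ge4$.
\item[(b)] With probability at least $1/3$, the set $B_i(\xi)=\{g\in W_i(\xi):v_i(g)\le\nu_i\}$ has value at least $\tb_i/2$.
\item[(c)] $\tb_i\le2m\nu_i$.
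\end{itemize}
\end{lemma}
\begin{proof}
By self-consistency, we can generate $\xi\sim\cD$ as follows. Choose a random admissible package $P$ of $i$. Let $b_i$ be its imitation bid, using a sample $\tilde\xi$. Draw the other coordinates of $\xi$ independently.

Condition on $P$. By \textbf{P1}, it has $32$ pieces, each of value at least $\tb_i$. For a piece $K$, let
\[
K_1=\{g\in K:q^i_g(\tilde\xi,P)\ge q_g^i(\xi,P)\},\qquad K_2=\{g\in K:q^i_g(\xi,P)\ge q_g^i(\tilde\xi,P)\}.
\]
Thresholds do not depend on the bids of $i$. So the two threshold vectors are independent and identically distributed, and $K_1$ and $K_2$ have the same law. Their union is $K$, so at least one of them has value at least $\tb_i/2$. Therefore $\Pr\{v_i(K_1)\ge\tb_i/2\}\ge1/2$.

Since $\pi_i(P)\le w_i/2$, Markov's inequality shows that the sampled thresholds sum to more than $12w_i$ with probability at most $1/24$. When they do not, Lemma~\ref{lem:thr}(b) gives $K_1\subseteq W_i(\xi)$. Call $K$ \emph{won} if $v_i(K\cap W_i(\xi))\ge\tb_i/2$. Each piece is won with probability at least $11/24$, so the expected number of won pieces is at least $44/3$.

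Every won piece contains a good of $W_i(\xi)$ with positive singleton value. Hence $\sum_{g:v_i(g)\ge1}x_{ig}>4$. Let $\nu_i$ be the largest singleton value for which (a) holds.

By maximality, $W_i(\xi)$ contains in expectation fewer than $4$ goods of singleton value above $\nu_i$. Let $Z$ count the won pieces that contain no such good of $W_i(\xi)$. Then $\E Z\ge44/3-4=32/3$ and $Z\le32$. So $Z\ge1$ with probability at least $1/3$, which proves (b). Part (c) follows from (b), because $v_i(B_i(\xi))\le m\nu_i$.
\end{proof}

\begin{lemma}\label{lem:reserve}
There is a public $1$-fold layout $F$ with $\val(F)\ge\kappa$ in which every active agent $i$ has two reserve edges. Both lead to goods of singleton value at least $\nu_i$.
\end{lemma}
\begin{proof}
Consider the following transportation problem. Each good has capacity $1$. Each seat node must receive one unit, from goods or from an outside option of weight $\psi_i(\tb_i)$. The reserve node of each active agent $i$ must receive two units, from goods with $v_i(g)\ge\nu_i$. The objective is the total seat weight.

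Give each seat node half of its expected edges in $G_\xi$. Give the reserve node of $i$ at most $x_{ig}/2$ of each eligible good $g$, for a total of exactly two units. This is possible by Lemma~\ref{lem:win}(a). Goods have degree at most $2$ in $G_\xi$, so this fractional solution is feasible. Its objective value is $\kappa$. Transportation polytopes with integer data are integral, so an integral solution of value at least $\kappa$ exists.
\end{proof}

\subsection{Merging the Markets}\label{sec:merge}
Draw $\xi_1,\dots,\xi_m$ independently from $\cD$. With fresh coins for each operation, define
\begin{align*}
G_t&=\Halve(G_{\xi_t}) &&(1\le t\le m),\\
J_m&=G_m,\qquad J_t=\Halve(G_t+J_{t+1}) &&(t=m-1,\dots,1),\\
J&=\Halve(F+J_1).
\end{align*}
Every good has degree at most one in $J$. Let $Q_i$ consist of the goods on the edges of agent $i$ in $J$, and give all remaining goods to agent $1$.

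\begin{lemma}\label{lem:merge}
$\E\sum_i\psi_i(v_i(Q_i))\ge\kappa-\ln6144$.
\end{lemma}
\begin{proof}
Lemmas~\ref{lem:halve}(a) and~\ref{lem:reserve} give $\E\val(J)\ge\kappa$. Let $a_i$ be the weight of the seat edge of $i$ in $J$, so that $\val(J)=\sum_ia_i$. If that edge leads to a good, or if $i$ is inactive, then $\psi_i(v_i(Q_i))\ge a_i$.

Now let $i$ be active. Her reserve node has degree $2$ in $F+J_1$, so she keeps a reserve good. Hence $v_i(Q_i)\ge\nu_i\ge1$ in every outcome. Whichever seat edge she has,
\[
\psi_i(v_i(Q_i))\ge a_i-w_iY_i,\qquad\text{where } Y_i=\max\Big\{0,\ln\frac{\tb_i}{v_i(Q_i)}\Big\}.
\]
It suffices to prove $\E Y_i\le\ln6144$.

Let $t$ be the first index with $v_i(B_i(\xi_t))\ge\tb_i/2$, and put $t=m+1$ if there is none. Lemma~\ref{lem:win}(b) gives $\E t\le3$. Condition on $\xi_1,\dots,\xi_m$. We claim that
\begin{equation}\label{eq:y}
\E[Y_i\mid\xi_1,\dots,\xi_m]\le\ln6+(t+2)\ln4 .
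\end{equation}

If $t=m+1$, Lemma~\ref{lem:win}(c) gives $Y_i\le\ln(2m)$, and \eqref{eq:y} holds.

Otherwise, let $B=B_i(\xi_t)$, and let $\widehat B$ be the part of $B$ whose loose edges from $G_{\xi_t}$ survive in $J$. Then
\[
v_i(Q_i)\ge\max\{v_i(\widehat B),\nu_i\}\ge\frac{v_i(\widehat B)+2\nu_i}{3}.
\]
Since $\tb_i\le2v_i(B)$ and $\widehat B\subseteq B$, it follows that
\[
Y_i\le\ln6+\ln\frac{v_i(B)+2\nu_i}{v_i(\widehat B)+2\nu_i}.
\]
The edges of $B$ pass through at most $t+2$ halvings: one to form $G_t$, at most $t$ to form $J_t,\dots,J_1$, and one to form $J$. Apply Lemma~\ref{lem:halve}(b) to each halving, conditioned on all earlier ones. The logarithms telescope, which gives \eqref{eq:y}.

Taking expectations, $\E Y_i\le\ln6+5\ln4=\ln6144$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The law of $Q$ is public, so we can select an outcome one good at a time. Suppose the owners of goods $1,\dots,g-1$ have been fixed. Consider each owner of $g$ that has positive conditional probability. For each of them, every agent $i$ announces the resulting conditional expectation of $\psi_i(v_i(Q_i))$, within an error of $1/(32nm)$. We fix the owner with the largest announced sum.

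Each step lowers the conditional expectation of $\sum_i\psi_i(v_i(Q_i))$ by at most $1/(16m)$. By Lemmas~\ref{lem:seats} and~\ref{lem:merge}, the final allocation $Q^*$ satisfies
\[
\sum_i\psi_i(v_i(Q_i^*))\ge\OPT-\ln(768\cdot6144)>\OPT-\ln(5\cdot10^6)>-16 .
\]
If some agent had value zero, the left side would be at most $\ln V-\Lambda=-16$. So all values are positive, and the left side equals $\ln\NSW(Q^*)$. This proves the approximation guarantee.

It remains to count bits.
\begin{itemize}
\item The singleton values take $O(nm\log V)$ bits.
\item Phase I takes $O(Tn(m+\log V))$ bits.
\item Phase II takes $O(Tn|\Theta|m\log(2m))$ bits.
\item Phase III needs no communication.
\item Selecting the outcome takes $O(n^2m\log(nm\Lambda))$ bits.
\end{itemize}
Both $T$ and $|\Theta|$ are polynomial in $n$, $m$, and $\log V$. The theorem follows. \qed

\section{Query Lower Bound for Weighted $\NSW$}\label{sec:lb}
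A valuation is XOS if it is a maximum of nonnegative additive functions. Given a set $S$, a value query returns $v(S)$, and an XOS query returns an additive function that attains it. Given prices $p\ge0$, a demand query returns a set that maximizes the profit $v(S)-p(S)$. Negative prices give no extra power, because such goods can be priced at zero and added to the answer.

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Take $k\ge3$ rows with $6k$ goods each. Each row has $6k-1$ light agents, who have value $1$ for any set that meets the row and $0$ otherwise. One heavy agent has weight $w=1-1/\ln k$, and the light agents share the remaining weight equally. Thus $n=k(6k-1)+1\le6k^2$.

Let $Z$ contain one uniformly random good from each row, chosen independently. For an integer $r\geq1$, define
\[
u(S)=\max\Big\{\max_{\text{rows }R}|S\cap R|,\ 2\min\{|S|,r\}\Big\},\qquad v(S)=\max\{u(S),|S\cap Z|\}.
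\]
The heavy agent has the valuation $v$. All valuations are XOS. Giving $Z$ to the heavy agent shows that the optimum is at least $k^w$. An allocation with positive $\NSW$ gives her at most one good per row.

Suppose $y\in[0,1]^m$ has all row sums at most $D$, where $D\ge r$. Then $\E\, y(Z)\le D/6$, and the Chernoff bound gives
\begin{equation}\label{eq:ch}
\Pr\{y(Z)>D\}\le(e/6)^D\le2^{-r}.
\end{equation}
We show that for any fixed query, the answer under $u$ is valid for $v$ except with probability $2^{-r}$. The oracle for $v$ returns that answer whenever it is valid.

\emph{Value and XOS queries on $S$.} If $|S|\le r$, then $|S\cap Z|\le u(S)$. Otherwise, apply \eqref{eq:ch} to the indicator vector of $S$ with $D=u(S)$.

\emph{Demand queries at prices $p$.} Let $y_g=\max\{0,1-p_g\}$, and let $D$ be the best profit under $u$. Then $D$ is at least every row sum of $y$, and the best profit under $v$ is $\max\{D,y(Z)\}$. If at most $r$ goods have $y_g>0$, buying them all shows that $D\ge y(Z)$. Otherwise, buying $r$ of them shows that $D\ge r$, and \eqref{eq:ch} applies.

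Fix the random bits of an algorithm that makes $q$ queries, and run it on $u$. Treat the heavy agent's final bundle as one more value query. With probability at least $1-(q+1)2^{-r}$, the run on $v$ is identical and that bundle has the same value under $u$ and $v$. In this event the output has $\NSW$ at most $(2r)^w$. The ratio is then at least $(k/2r)^w\ge k/(2er)$.

For large $k$, take $r=\lfloor n^\varepsilon/20\rfloor$. The ratio then exceeds $n^{1/2-\varepsilon}$. So success with probability $1/2$ requires $q+1\ge2^{r-1}$.
\end{proof}

In these instances, the light agents impose a constraint that is easy to describe but that additive prices do not capture. In Algorithm~\ref{alg}, the term $\Delta_\xi$ presents this constraint to the heavy agent directly.

\section{Conclusion and Future Work}
Polynomial communication suffices to approximate weighted Nash social welfare within a constant for subadditive valuations, although the standard oracles lose a polynomial factor. The proof combines capped bidding with a matching that responds to the bids, and ties the two together through the benchmarks.

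Our protocol uses unbounded computation in Phases I, III, and IV. It remains open whether a constant ratio is achievable in polynomial time for XOS valuations given as explicit lists of additive functions. It would also be interesting to determine the best constant, and whether unequal weights make it worse.

\appendix
\section{Missing Proofs from Section 4}
\subsection{Proof of Lemma~\ref{lem:thr}}\label{app:thr}
Write $H=H_\xi^{-i}$. The threshold $q_g^i(\xi,S)$ is the marginal value, under $H$, of the copy $(g,2)$ at the set $C\setminus S'$.

(a) This follows from submodularity, since $C\setminus S'\subseteq C\setminus P'$.

(b) Let $W=W_i(\xi)\subseteq S$, and suppose $g\notin W$. By the symmetry of the copies, the optimal assignment has weight $b_i(W)+H(C\setminus W')$. Consider the assignment in which the bidders of $i$ hold $(W\cup\{g\})'$ and the other copies are assigned optimally to the other buyers. Its weight exceeds that of the optimal assignment by
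\[
b_{ig}-q_g^i(\xi,W\cup\{g\})\ge b_{ig}-q^i_g(\xi,S)>0,
\]
where we used (a). This is a contradiction.

(c) Start from $C\setminus S''$ and add the copies $(g,1)$, for $g\in S$, one at a time. When $(g,1)$ is added, the current set contains neither copy of $g$ and is a subset of $C\setminus S'$. By symmetry, the gain equals the marginal value of $(g,2)$ at the current set. By submodularity, this is at least $q_g^i(\xi,S)$. Summing over $g$ and using monotonicity,
\[
\sum_{g\in S}q_g^i(\xi,S)\le H(C\setminus S')-H(C\setminus S'')\le H(C)-H(C\setminus S'').
\]
Finally, $H_\xi(X)-\|b_i\|_1\le H(X)\le H_\xi(X)$ for every $X$. So the right side is at most $2\Delta_\xi(S)+\|b_i\|_1$. \qed

\subsection{Proof of Lemma~\ref{lem:halve}}\label{app:halve}
(a) The two edges at a node of degree $2$ have different colors, so exactly one is kept. Each edge is kept with probability $1/2$. These two facts give all three claims.

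(b) Group the edges of $B$ by their component. A component has at most two leaves. So each group contains at most two goods and has value at most $2\nu$.

Fix an integer $k\ge1$ and put $\gamma=v_i(B)/k-2\nu$. We claim that there are $k$ disjoint unions of groups, each of value at least $\gamma$. If $\gamma\le0$, take empty sets. Otherwise, form the unions one after another, adding groups until the value reaches $\gamma$. Each union then has value at most $\gamma+2\nu=v_i(B)/k$. After fewer than $k$ unions have been formed, the remaining groups have value at least $v_i(B)/k\ge\gamma$, so the process can continue.

Let $K$ be one of these unions. Reversing all the coins replaces $K\cap\widehat B$ by its complement in $K$. By subadditivity, $v_i(K\cap\widehat B)\ge\gamma/2$ with probability at least $1/2$. The $k$ unions depend on disjoint sets of coins. So, with probability at least $1-2^{-k}$,
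\[
v_i(\widehat B)+2\nu\ge\frac{v_i(B)}{2k}+\nu\ge\frac{v_i(B)+2\nu}{2k}.
\]

Let $X=(v_i(B)+2\nu)/(v_i(\widehat B)+2\nu)$. We have shown that $\Pr\{X/2>k\}\le2^{-k}$ for all integers $k\ge1$. Hence $\E X\le2(1+\sum_{k\ge1}2^{-k})=4$, and Jensen's inequality gives $\E\ln X\le\ln4$. \qed

\end{document}
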